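\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathscr H}
\newcommand{\KK}{\mathscr K}
\newcommand{\En}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\bB}{\mathbf B}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Hess}{\operatorname{Hess}}

\title[Small-time kernel asymptotics]{Small-time kernel asymptotics on and off the cut locus for differential equations driven by fractional Brownian motions}
\author{Claude}
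\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the density of the solution of a differential equation on $\R^n$ driven by a fractional Brownian motion with Hurst parameter $H>1/4$, under H\"ormander's condition. On an open dense set of pairs $(x,y)$, which contains all pairs in the elliptic case, the density in small time is a finite sum of finite-dimensional Laplace integrals, locally uniformly and with all derivatives. Where the minimizing control is unique and non-degenerate, and there is no drift, this gives
\[
p(t;x,y)=t^{-nH}e^{-\frac{d_H^2(x,y)}{2t^{2H}}}\Big(\sum_{i=0}^Nc_i(x,y)t^{2iH}+O(t^{2(N+1)H})\Big).
\]
For every $H\ne1/2$ we construct uniformly elliptic equations for which this expansion fails on an open set of pairs, which is impossible for Brownian motion. We also show that the structure condition of Baudoin and Ouyang is necessary for the control distance $d_H$ to be the Riemannian distance near the diagonal.
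\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the small-time behavior of the equation on $\R^n$
\begin{equation}\label{sde}
X^x_t=x+\int_0^tV_0(X^x_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s^x)\,dB^i_s .
\end{equation}
The vector fields are $C_b^\infty$ (bounded, with bounded derivatives of all orders), $B$ is a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(1/4,1)$, and the equation is understood in the rough path sense. Throughout we assume H\"ormander's condition: \emph{the fields $V_1,\dots,V_d$ and their iterated brackets span $\R^n$ at every point}. Then $X^x_t$ has a smooth density $p(t;x,y)$.

Baudoin and Ouyang \cite{BO} proved an expansion of $p$ near the diagonal, with the Riemannian distance in the exponent, when $H>1/2$, $V_0=0$, $d=n$, and the $V_i$ form a frame such that
\begin{equation}\label{structure}
[V_i,V_j]=\sum_l\omega_{ij}^lV_l,\qquad \omega_{ij}^l=-\omega_{il}^j .
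\end{equation}
Our aim is to find what holds without these assumptions and away from the diagonal.

Let $(\HH,\|\cdot\|)$ be the Cameron--Martin space of $B$ on $[0,1]$. For a \emph{control} $h\in\HH$ and $\tau\in\R$, let $\Phi(\tau,x,h)$ be the value at time $1$ of the solution of $d\phi=\tau V_0(\phi)dt+\sum_iV_i(\phi)dh^i$, $\phi_0=x$. Set
\[
\En(\tau,x,y)=\inf\big\{\tfrac12\|h\|^2:\ \Phi(\tau,x,h)=y\big\},\qquad d_H^2(x,y)=2\En(0,x,y).
\]
Thus $d_{1/2}$ is the Riemannian or sub-Riemannian distance. We write $D$ for the derivative in $h$, and call $h$ \emph{regular} if $D\Phi(h)$ is onto. A pair $(x,y)$ is \emph{tame} if all the minimizers for $\En(0,x,y)$ are regular. A regular minimizer satisfies $h=D\Phi(h)^*\lambda$ for a unique $\lambda\in\R^n$. Its \emph{nullity} is the dimension, which is finite, of the null space of the non-negative form
\[
\Hess_h(k)=\|k\|^2-\lambda\cdot D^2\Phi(h)(k,k),\qquad k\in\ker D\Phi(h).
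\]
Let $\TT$ be the set of tame pairs, and $m(x,y)$ the largest nullity of a minimizer for $(x,y)\in\TT$. Let $\GG$ be the set of tame pairs with a unique minimizer and $m(x,y)=0$. The complement of $\GG$ plays the role of the cut locus.

\begin{theorem}\label{main}
Let $H\in(1/4,1)$.
\begin{enumerate}
\item[(a)] The set $\TT$ is open, and $\{y:(x,y)\in\TT\}$ is dense for every $x$. The set $\GG$ is open. If $V_1(x),\dots,V_d(x)$ span $\R^n$, then $(x,y)\in\TT$ for all $y$, and $(x,x)\in\GG$.
\item[(b)] For $(x,y)$ near any $(x_0,y_0)\in\TT$ and $t$ small,
\[
p(t;x,y)=\sum_{j=1}^\ell t^{-(n+m_j)H}\int_{Z_j}e^{-\frac{S_j(t,x,y,z)}{t^{2H}}}a_j(t^{2H},t,x,y,z)\,dz+R(t,x,y).
\]
Here $Z_j$ is a ball of $\R^{m_j}$ and $m_j\le m(x_0,y_0)$. The functions $S_j$ and $a_j\ge0$ are smooth up to $t=0$ in the displayed arguments, $a_j$ has compact support in $z$, and $\min_{j,z}S_j=\En$. For some $c>0$, every derivative of $R$ is $O(e^{-(\En(t,x,y)+c)/t^{2H}})$, uniformly.
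\item[(c)] Near any pair of $\GG$ and for $t$ small,
\[
p(t;x,y)=t^{-nH}e^{-\En(t,x,y)/t^{2H}}A(t^{2H},t,x,y),
\]
where $\En$ and $A>0$ are smooth up to $t=0$. In particular, if $V_0=0$, then on $\GG$ and for every $N$
\begin{equation}\label{expansion}
p(t;x,y)=t^{-nH}e^{-\frac{d_H^2(x,y)}{2t^{2H}}}\Big(\sum_{i=0}^Nc_i(x,y)t^{2iH}+r_{N+1}(t^{2H},x,y)\,t^{2(N+1)H}\Big),
\end{equation}
where $d_H^2,c_i\in C^\infty(\GG)$, $c_0>0$ and $r_{N+1}\in C^\infty([0,\infty)\times\GG)$.
\item[(d)] Let $K\subset\TT$ be compact and $m=\max_Km(x,y)$. For small $t$, uniformly on $K$,
\[
c\le t^{nH}e^{\En(t,x,y)/t^{2H}}p(t;x,y)\le Ct^{-mH}.
\]
If $V_0=0$ and $K$ is a single pair, the lower bound improves to $c\,t^{-mH/2}$.
\end{enumerate}
\end{theorem}

For $H=1/2$, a theorem of Agrachev \cite{Ag,ABB} says that $\GG$ is dense, so that Ben Arous' expansion \eqref{expansion} holds on an open dense set. One would expect the same for every $H$. It is false, and the integrals in (b) are needed even on open sets.

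\begin{theorem}\label{counter}
Let $H\in(1/4,1)$, $H\neq1/2$, and $n\ge6$. There are uniformly elliptic $C_b^\infty$ vector fields on $\R^n$, with $V_0=0$, and a non-empty open set $O\subset\R^n\times\R^n$ such that $m(x,y)\ge n-5$ on $O$. Hence, for every $(x,y)\in O$ and small $t$,
\[
p(t;x,y)\ge c\,t^{-nH-(n-5)H/2}\,e^{-\frac{d_H^2(x,y)}{2t^{2H}}},
\]
and \eqref{expansion} holds at no point of $O$.
\end{theorem}

The last result identifies the role of \eqref{structure}. Put $\rho_t=\E B^1_tB^1_1=\frac12(1+t^{2H}-(1-t)^{2H})$ and
\[
\kappa_H=\frac{H(2H-1)}2\int_0^1\!\!\int_0^1|t-s|^{2H-2}(\rho_t-\rho_s)^2\,ds\,dt .
\]

\begin{theorem}\label{distance}
Let $d=n$, let the $V_i$ form a basis at every point, and write $[V_i,V_j]=\sum_l\omega_{ij}^lV_l$. Define $\Xi_x(u)\in\R^n$ by $\Xi_x(u)_l=\sum_{i,j}\omega_{li}^j(x)u_iu_j$. Then, for $y=\exp(\sum_iu_iV_i)x$ and $u\to0$,
\[
d_H^2(x,y)=d_{1/2}^2(x,y)+\kappa_H|\Xi_x(u)|^2+O(|u|^5).
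\]
For $H\ne1/2$, we have $d_H=d_{1/2}$ near the diagonal if and only if \eqref{structure} holds.
\end{theorem}

Theorems \ref{main}(a), \ref{main}(c) and \ref{distance} contain the expansion of \cite{BO} and extend it to all $H>1/4$. As in \eqref{expansion}, time derivatives of the remainder are to be taken in the variable $t^{2H}$.

The closest earlier work is that of Inahama \cite{In1,In2}, in the elliptic case with $H>1/3$, and of Inahama and Naganuma \cite{IN}, in the hypoelliptic case with $1/4<H\le1/2$. They expand $p(t;x,y)$, with drift, at a fixed pair whose minimizer is assumed unique, regular and non-degenerate. In \cite{In1} these assumptions are verified near the diagonal, without \eqref{structure}. Smoothness and uniformity in $(x,y)$ were obtained under \eqref{structure} in \cite{BO,BO2}. At other pairs we know only of logarithmic asymptotics \cite{BOZ} and of estimates without the exact exponent, such as those of \cite{GOT}. For Brownian motion, the expansion off the cut locus is due to Ben Arous \cite{BA2}. The cut locus is treated in \cite{Mo,BBN,NS} by Molchanov's method, and in \cite{IT} for a non-degenerate manifold of minimizers. Parts (b) and (d) are the fractional counterparts of results of \cite{BBN,NS}. The proofs there rest on the Chapman--Kolmogorov equation, which is not available here.

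Let us describe the method. Near each minimizer we split the noise into three parts. The first has dimension $n$ and is used to solve the equation $X=y$, an idea that goes back to Bismut \cite{Bi}. The second has dimension equal to the nullity and becomes the variable $z$, in the spirit of \cite{ER,KS}. On the third the action is non-degenerate, and the Laplace method of \cite{BA1,BO,In3} applies. The rest of the probability space has exponentially small mass, and an interpolation inequality turns this into pointwise bounds on all derivatives. Theorem \ref{counter} comes from symmetry breaking: correlations between disjoint time intervals force every minimizer out of the fixed set of a rotation group that fixes $x$ and $y$.

Section 2 collects the tools. Section 3 develops the Laplace method, and Section 4 proves the three theorems. An a priori bound on the density is proved in the Appendix.

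\begin{remark}
We make no claim about the asymptotics at pairs that are not tame. Our form of H\"ormander's condition does not involve $V_0$, whereas \cite{IN} allows brackets with $V_0$ and needs the condition only at the starting point. The equations of Theorem \ref{counter} have $d>n$.
\end{remark}

\section{Preliminaries}

\subsection{Differential equations driven by fractional Brownian motions}

Since $H>1/4$, we can fix $\gamma$ and $q$ such that $1/\gamma\notin\mathbb N$ and
\[
\max(\tfrac14,\tfrac H2)<\gamma<\min(H,\tfrac12),\qquad \max\big(1,(H+\tfrac12)^{-1}\big)<q<2,\qquad \gamma+\tfrac1q>1 .
\]
By \cite{DU}, $\HH=I_{0+}^{H+1/2}(L^2)$ with equivalent norms. Therefore smooth paths vanishing near $t=0$ are dense in $\HH$, and $\|h\|\le C\sup|\ddot h|$ when $h_0=\dot h_0=0$. The space $\HH$ embeds compactly in the space $\mathcal C^q$ of continuous paths of finite $q$-variation starting at $0$ \cite[Ch.~15]{FV}.

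Let $\Omega$ be the space of geometric rough paths of finite $1/\gamma$-variation over $\R^d$. We write $w$ for the first level of $\bw$, $\sigma\bw$ for the dilation by $\sigma\in\R$, and $\nn\bw$ for a homogeneous norm, so that $\nn{\sigma\bw}=|\sigma|\nn\bw$. We use the following facts.
\begin{itemize}
\item The translation $(h,\bw)\mapsto T_h\bw$ is continuous on $\mathcal C^q\times\Omega$, and $T_hT_k=T_{h+k}$. For some $C_0\ge1$ and all $h\in\HH$, we have $\nn{T_h\bw}\le C_0(\nn\bw+\|h\|)$ \cite[\S9.4]{FV}. We identify $h$ with $T_h\mathbf 0$.
\item An equation with $C_b^\infty$ fields generates a flow of diffeomorphisms. The derivatives of order at least $1$ of the flow and of its inverse are continuous in the driver, and bounded when the driver is bounded \cite[\S11.2]{FV}.
\item The process $B$ has a canonical lift $\bB\in\Omega$, whose $\gamma$-H\"older norm $\|\bB\|_\gamma$ has Gaussian tails. Almost surely, the lift of $B+h$ is $T_h\bB$ for all $h\in\HH$ \cite[Ch.~15]{FV}.
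\item Let $\nu(\bw)$ be the least number of intervals covering $[0,1]$ on each of which $\bw$ has norm at most $1$. It is bounded on bounded sets, and $\E e^{C\nu(\bB)}<\infty$ for every $C$ \cite{CLL}.
\end{itemize}
We extend $\Phi(\tau,x,\cdot)$ to $\Omega$, and denote by $\phi_t$ the solution and by $J_t$ its Jacobian in $x$.

\begin{lemma}\label{smooth}
The map $(\sigma,\tau,x,h)\mapsto\Phi(\tau,x,T_h\sigma\bw)$ is $C^\infty$ on $\R^2\times\R^n\times\mathcal C^q$, with derivatives continuous in $\bw$. On bounded sets, each derivative of order at least $1$, as well as $\sup_t|J_t^{\pm1}|$, is at most $e^{C(1+\nu(\bw))}$. The derivative in a direction $k\in\mathcal C^q$ is
\begin{equation}\label{derivative}
J_1\sum_i\int_0^1J_t^{-1}V_i(\phi_t)\,dk^i_t .
\end{equation}
At $\sigma=0$, the derivative in $\sigma$ is the same Young integral with $w$ in place of $k$.
\end{lemma}

\begin{proof}
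Replace $h$ by $h+\sum_ls_lk_l$, with $k_l$ in the unit ball of $\mathcal C^q$. Regard $\sigma,\tau,s_l$ as constant state variables of an equation driven by $(\bw,h,(k_l),t)$, and cut off the fields for large values of these variables. Directional derivatives of $\Phi$ become derivatives of a flow. This flow is a composition of at most $C(1+\nu(\bw))$ flows with drivers of bounded norm, so the chain rule gives the bounds. They are uniform in the directions, which gives Fr\'echet smoothness. The two formulas are classical for smooth drivers and extend by continuity.
\end{proof}

In particular, on $\HH$ the map $\Phi$ is weakly sequentially continuous and the forms $D^2\Phi(h)$ are compact.

\subsection{Cameron--Martin theorem and large deviations}

Let $B(k)$ be the Wiener integral of $k\in\HH$. For $G\ge0$,
\begin{equation}\label{CM}
\E\, G(\e\bB)=\E\Big[G(T_k\e\bB)\exp\Big(-\frac{B(k)}\e-\frac{\|k\|^2}{2\e^2}\Big)\Big].
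\end{equation}
The laws of $\e\bB$ satisfy a large deviation principle on $\Omega$ with speed $\e^{-2}$. The rate function is good, and equals $\frac12\|h\|^2$ on $\HH$ and $+\infty$ elsewhere \cite[Ch.~15]{FV}.

\subsection{An a priori bound}

Write $\mu=(\tau,x,y)$, and let $p_\e(\mu)$ be the density at $y$ of $\Phi(\tau,x,\e\bB)$. By self-similarity,
\begin{equation}\label{scaling}
p(t;x,y)=p_{t^H}(t,x,y).
\end{equation}

\begin{proposition}\label{apriori}
The density $p_\e(\mu)$ exists and is $C^\infty$ in $(\e,\mu)$ for $\e>0$. For each multi-index $\alpha$ and each compact set of $\mu$, there is $C$ such that $|\partial^\alpha_{\e,\mu}p_\e(\mu)|\le C\e^{-C}$ for $\e\le1$.
\end{proposition}

The proof is in the Appendix. We shall combine it with the following inequality. If $f$ is smooth on a Euclidean ball $\mathcal B$ with center $a$ and radius $r$, and $L>|\alpha|$, then
\begin{equation}\label{interp}
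|\partial^\alpha f(a)|\le C\Big(\frac{r^{-|\alpha|}}{|\mathcal B|}\int_{\mathcal B}|f|+r^{L-|\alpha|}\sup_{\mathcal B}|\nabla^Lf|\Big).
\end{equation}
To see this, rescale to $r=1$, compare $f$ with its Taylor polynomial of degree $L-1$, and use the equivalence of norms on such polynomials.

\section{Laplace method}

Let $M(\mu)$ be the set of minimizers for $\En(\mu)$. In this section we fix $(x_0,y_0)\in\TT$, put $\mu_0=(0,x_0,y_0)$, and prove the following.

\begin{theorem}\label{laplace}
There exist a neighborhood $W$ of $\mu_0$, a constant $c>0$ and, for $1\le j\le\ell$, open balls $Z_j\subset\R^{m_j}$ centered at $0$ and maps
\[
h_j:W\times Z_j\to\HH,\qquad a_j:[0,1]\times W\times Z_j\to[0,\infty),
\]
smooth with bounded derivatives, with the properties below. Put $S_j=\frac12\|h_j\|^2$.
\begin{enumerate}
\item[(i)] $\Phi(\tau,x,h_j(\mu,z))=y$, so that $S_j\ge\En$. The function $a_j$ vanishes for $z$ outside a compact subset of $Z_j$.
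\item[(ii)] For $\mu\in W$ and $0<\e\le1$,
\[
p_\e(\mu)=\sum_j\e^{-n-m_j}\int_{Z_j}e^{-S_j(\mu,z)/\e^2}a_j(\e^2,\mu,z)\,dz+R_\e(\mu),
\]
where $|\partial^\alpha_{\e,\mu}R_\e(\mu)|\le C_\alpha e^{-(\En(\mu)+c)/\e^2}$ for every $\alpha$.
\item[(iii)] For $\mu\in W$, each element of $M(\mu)$ equals $h_j(\mu,z)$ for some $j,z$ with $a_j(0,\mu,z)\ge c$.
\item[(iv)] $h_j(\mu_0,0)$ is a minimizer of nullity $m_j$, $a_j(0,\mu_0,0)>0$, and the Hessian of $S_j(\mu_0,\cdot)$ vanishes at $0$. Moreover $\max_jm_j=m(x_0,y_0)$, and $\ell=1$ if the minimizer is unique.
\end{enumerate}
\end{theorem}

We begin with the compactness of minimizers. By Chow's theorem, $\En(0,x,y)$ is always finite.

\begin{lemma}\label{compact}
The function $\En$ is lower semicontinuous, and the infimum is attained when it is finite. Suppose that $\mu_l\to\mu$, $\limsup\En(\mu_l)\le\En(\mu)<\infty$ and $h_l\in M(\mu_l)$. Then a subsequence of $h_l$ converges in $\HH$ to an element of $M(\mu)$. If $M(\mu)$ contains a regular control, $\En$ is continuous at $\mu$. The set $\TT$ is open, and $m$ is finite and upper semicontinuous on it.
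\end{lemma}

\begin{proof}
A bounded sequence of controls has a weakly convergent subsequence, along which $\Phi$ converges. This gives the first two claims. In the third, the weak limit is a minimizer and the norms converge, so the convergence is strong. At a regular minimizer the implicit function theorem gives upper semicontinuity of $\En$. Since regularity is an open condition, $\TT$ is open. Finally, $\Hess_h$ is represented by the identity plus a compact operator, and depends continuously on the regular minimizer $h$. Its nullity is therefore finite and upper semicontinuous, and we conclude by compactness.
\end{proof}

\subsection{Coordinates around a minimizer}\label{coordinates}

Fix $h_0\in M(\mu_0)$, with multiplier $\lambda$ and nullity $m$, and let $\mathcal N$ be the null space of $\Hess_{h_0}$. The space $E_1=\operatorname{Im}D\Phi(h_0)^*$ has dimension $n$ and contains $h_0$. Choose $m$ evaluations $k\mapsto k^i_t$ whose restrictions to $\mathcal N$ are independent. Let $E$ be spanned by $E_1$ and the vectors representing these evaluations, and write
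\[
E=E_1\oplus E_2,\qquad \HH=E\oplus\KK\qquad\text{(orthogonal sums)}.
\]
Then $\dim E_2=m$ and $\ker D\Phi(h_0)=E_2\oplus\KK=\mathcal N\oplus\KK$. The form $\Hess_{h_0}$ is positive on $\KK\setminus\{0\}$. Being the identity plus a compact form, it is coercive there.

By \eqref{derivative}, the orthogonal projection $P$ onto $E$ extends continuously to paths of finite $1/\gamma$-variation. Put $\Omega'=\{\bv\in\Omega:Pv=0\}$. Then $(g,\bv)\mapsto T_g\bv$ is a homeomorphism from $E\times\Omega'$ onto $\Omega$. We have $\bB=T_{PB}\bB'$, where $\bB'\in\Omega'$ is the lift of $B-PB$, and $PB$ is a standard Gaussian vector of $E$ independent of $\bB'$. Formula \eqref{CM} holds for $\bB'$ when $k\in\KK$. By contraction, $\e\bB'$ satisfies a large deviation principle with rate $\frac12\|k\|^2$ on $\KK$ and $+\infty$ elsewhere.

Write $\bv=\sigma\bw$ with $\nn\bw\le1$. By Lemma \ref{smooth}, the inverse function theorem applies uniformly in $\bw$. So there is a ball $\mathcal B_1\subset E_1$ centered at $h_0$ such that, for $\mu$ near $\mu_0$ and for small $z\in E_2$ and $\bv\in\Omega'$, the map $u\mapsto\Phi(\tau,x,T_{u+z}\bv)$ is a diffeomorphism from $\mathcal B_1$ onto an open set containing $y$. Let $u(\mu,z,\bv)$ be the preimage of $y$, and set
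\[
F(\mu,z,\bv)=\tfrac12\|u(\mu,z,\bv)\|^2+\tfrac12\|z\|^2 .
\]
Implicit differentiation gives the following property, for $G=u$, $F$ or $|\det\partial_yu|$.
\begin{itemize}
\item[$(*)$] The map $(\mu,z,k,\sigma)\mapsto G(\mu,z,T_k\sigma\bw)$ is $C^\infty$ on a fixed neighborhood of $(\mu_0,0,0,0)$, where $k\in\KK$. Each derivative is continuous in $\bw\in\Omega'$, and bounded uniformly for $\nn\bw\le1$.
\end{itemize}
By homogeneity, for a general $\bw$, a derivative of order $l$ in $\sigma$ is $O(\nn\bw^l)$ as long as $|\sigma|\nn\bw$ is small.

For $k\in\KK$, the quantity $F(\mu,z,k)+\frac12\|k\|^2$ is the energy of the control $u+z+k$, which joins $x$ to $y$. At $\mu=\mu_0$ it has a critical point at $(z,k)=(0,0)$. Its Hessian there is $\Hess_{h_0}(z+k)$, as one sees by differentiating the constraint twice and using $h_0=D\Phi(h_0)^*\lambda$. By coercivity on $\KK$, there is $\delta_1>0$ such that, for $(\mu,z)$ near $(\mu_0,0)$, the function $k\mapsto F+\frac12\|k\|^2$ has exactly one critical point $k(\mu,z)$ with $\|k\|<\delta_1$. This point depends smoothly on $(\mu,z)$. Put
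\[
h(\mu,z)=u(\mu,z,k(\mu,z))+z+k(\mu,z),\qquad S=\tfrac12\|h\|^2 .
\]
The Hessian of $S(\mu_0,\cdot)$ at $0$ is $z\mapsto\min_{k\in\KK}\Hess_{h_0}(z+k)$. It vanishes because $E_2\subset\mathcal N+\KK$.

\subsection{Taylor expansion and Laplace approximation}

Write $k=k(\mu,z)$ and $\theta(\sigma)=F(\mu,z,T_k\sigma\bw)$. Then
\[
\theta(\e)=\theta(0)+\e\theta'(0)+\e^2U,\qquad U=U(\e,\mu,z,\bw)=\int_0^1(1-s)\theta''(s\e)\,ds .
\]
By Lemma \ref{smooth}, $\theta'(0)$ is a continuous linear functional of the first level $w$. Since $k$ is critical, this functional equals $-\langle k,\cdot\rangle$ on $\KK$. Hence, for $\bw=\bB'$,
\begin{equation}\label{linear}
\theta'(0)=-B(k)\quad\text{almost surely}.
\end{equation}
Let $Q(\bw)=U(0,\mu_0,0,\bw)$. It is continuous on $\Omega'$ and homogeneous of degree $2$. By $(*)$, when $|\e|\nn\bw$ is small,
\begin{equation}\label{UQ}
|U-Q(\bw)|\le C\big(|\e|\nn\bw+|\mu-\mu_0|+\|z\|\big)\nn\bw^2 .
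\end{equation}

\begin{lemma}\label{integrable}
There is $\beta>0$ such that $\E\exp\big(-Q(\bB')+2\beta\nn{\bB'}^2\big)<\infty$.
\end{lemma}

\begin{proof}
On $\KK$ we have $\|k\|^2+2Q(k)=\Hess_{h_0}(k)\ge c\|k\|^2$ and $\nn k\le C_0\|k\|$. So for small $\beta$, the function $\Lambda=-Q+2\beta\nn\cdot^2$ satisfies $\Lambda(k)\le\frac\vartheta2\|k\|^2$ on $\KK$, for some $\vartheta\in(0,1)$. The set $\{\Lambda\ge1\}$ is closed. By homogeneity and the large deviation upper bound,
\[
\PP\big(\Lambda(\bB')\ge\e^{-2}\big)=\PP\big(\Lambda(\e\bB')\ge1\big)\le\exp\big(-(\vartheta^{-1}-o(1))\e^{-2}\big).\qedhere
\]
\end{proof}

Choose $\delta>0$ so small that the preceding constructions are valid, and $|U-Q|\le\beta\nn\bw^2$, whenever $|\e|\nn\bw\le2C_0\delta$ and $|\mu-\mu_0|,\|z\|\le\delta$. Then choose $\delta'<\delta$ such that $\|k(\mu,z)\|\le\delta/2C_0$ for $|\mu-\mu_0|,\|z\|\le\delta'$. Let $Z=\{\|z\|<\delta'\}$, and let $\psi\in C_c^\infty(Z;[0,1])$ equal $1$ near $0$. Define $\Theta$ on $\Omega$ by
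\[
\Theta(T_{u+z}\bv)=\mathbf 1_{\mathcal B_1}(u)\,\psi(z)\,\mathbf 1_{\{\nn\bv<\delta\}} .
\]
Let $\mathcal U$ be the set of controls $u+z+k$ with $\|k\|<\delta_1$ that lie in the interior of $\{\Theta=1\}\subset\Omega$. It is an open neighborhood of $h_0$ in $\HH$. A \emph{cylindrical function} is one of the form $f(w_{t_1},\dots,w_{t_l})$ with $f\in C_b^\infty$.

\begin{lemma}\label{local}
Let $\varphi\ge0$ be cylindrical. For $\mu$ near $\mu_0$ and $\e\le1$, the measure $\E[(\varphi\Theta)(\e\bB);\Phi(\tau,x,\e\bB)\in dy]$ has density
\[
\e^{-n-m}\int_Ze^{-S(\mu,z)/\e^2}a(\e^2,\mu,z)\,dz+O\big(e^{-(\En(\mu)+c)/\e^2}\big).
\]
Here $a\ge0$ is smooth and vanishes for $z\notin\operatorname{supp}\psi$. Moreover $a(0,\mu,z)\ge c\,\psi(z)\varphi(h(\mu,z))$.
\end{lemma}

\begin{proof}
Condition on $\bB'$, write $\e PB=u+z$, and change variables from $u$ to $y$. The density equals
\[
\e^{-n-m}\int_Z\E\Big[\mathbf 1_{\{\nn{\e\bB'}<\delta\}}\,b(\mu,z,\e\bB')\,e^{-F(\mu,z,\e\bB')/\e^2}\Big]dz,
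\]
where $b(\mu,z,\bv)=(2\pi)^{-(n+m)/2}\psi(z)\varphi(u+z+v)|\det\partial_yu|$. This function also satisfies $(*)$. Apply \eqref{CM} with $k=k(\mu,z)$. By \eqref{linear} the terms in $1/\e$ cancel, and the expectation becomes
\[
e^{-S(\mu,z)/\e^2}\,\E\Big[\mathbf 1_{\{\nn{T_k\e\bB'}<\delta\}}\,b(\mu,z,T_k\e\bB')\,e^{-U(\e,\mu,z,\bB')}\Big].
\]
The indicator equals $1$ if $\e\nn{\bB'}<\delta/2C_0$, and $0$ if $\e\nn{\bB'}>2C_0\delta$. Replace it by $\chi(\e\nn{\bB'})$, where $\chi$ is smooth, even, $[0,1]$-valued, equal to $1$ near $0$ and supported in $(-\delta/2C_0,\delta/2C_0)$. By Lemma \ref{integrable}, the last expectation changes by at most
\[
C\,\E\Big[e^{-Q(\bB')+\beta\nn{\bB'}^2};\ \e\nn{\bB'}\ge c'\Big]\le Ce^{-\beta c'^2/\e^2}.
\]
As $S\ge\En$, this gives the error term. It remains to study
\[
\tilde a(\e,\mu,z)=\E\Big[\chi(\e\nn{\bB'})\,b(\mu,z,T_k\e\bB')\,e^{-U(\e,\mu,z,\bB')}\Big],\qquad\e\in\R .
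\]
By $(*)$, each derivative of the integrand in $(\e,\mu,z)$ is bounded by a polynomial in $\nn{\bB'}$ times $e^{-Q(\bB')+\beta\nn{\bB'}^2}$. So $\tilde a$ is smooth, by Lemma \ref{integrable}. It is even in $\e$, because $(-1)\bB'$ has the law of $\bB'$. Hence $\tilde a=a(\e^2,\mu,z)$ with $a$ smooth. Finally, $a(0,\mu,z)=b(\mu,z,k)\,\E e^{-U(0,\mu,z,\bB')}$, and $U\le C\nn{\bB'}^2$. This gives the lower bound.
\end{proof}

\subsection{Localization around the set of minimizers}

\begin{proof}[Proof of Theorem \ref{laplace}]
The set $M=M(\mu_0)$ is compact in $\HH$, so its topology is that of pointwise convergence. For each $h\in M$ there is therefore a cylindrical function $\tilde\varphi_h\ge0$, equal to $1$ at $h$, whose support meets $M$ only inside the neighborhood $\mathcal U$ attached to $h$. Choose finitely many points of $M$, one of them of maximal nullity, such that the corresponding functions satisfy $\sum_j\tilde\varphi_j>1/2$ on $M$. Put $\varphi_j=\tilde\varphi_j/f(\sum_i\tilde\varphi_i)$, where $f>0$ is smooth and $f(s)=s$ for $s\ge1/4$. Then $\sum_j\varphi_j=1$ near $M$. We index by $j$ the objects constructed above at the $j$-th point, with $\varphi=\varphi_j$. Properties (i) and (iv) are already established.

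We prove (iii). If $\mu$ is close to $\mu_0$ and $h\in M(\mu)$, Lemma \ref{compact} shows that $h$ is close to $M$. So $\varphi_j(h)\ge1/\ell$ for some $j$. Then $h\in\mathcal U_j$, because limits of such controls as $\mu\to\mu_0$ lie in $M\cap\operatorname{supp}\varphi_j\subset\mathcal U_j$. Write $h=u+z+k$ in the $j$-th splitting. Then $u=u_j(\mu,z,k)$, and minimality forces $k=k_j(\mu,z)$. Thus $h=h_j(\mu,z)$ and $\psi_j(z)=1$, and Lemma \ref{local} bounds $a_j(0,\mu,z)$ from below.

We turn to (ii), which defines $R_\e$. The bounded function $1-\sum_j\varphi_j\Theta_j$ vanishes on an open set $\mathcal O\subset\Omega$ containing $M$. Indeed, near a point of $M$, for each $j$, either $\varphi_j=0$ or $\Theta_j=1$. Consider the closed sets
\[
\mathcal F_r=\{\bw\notin\mathcal O:\ \Phi(\tau,x,\bw)=y\text{ for some }\mu\text{ with }|\mu-\mu_0|\le r\}.
\]
They decrease to $\mathcal F_0$ as $r\downarrow0$. The rate function is good, so its infimum on $\mathcal F_r$ tends to its infimum on $\mathcal F_0$, which is strictly larger than $\En(\mu_0)$. We now use the large deviation upper bound, Lemma \ref{local} and the continuity of $\En$ at $\mu_0$. They give $r,c>0$ such that, uniformly in $(\tau,x)$,
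\[
\int_{\{y:\,|\mu-\mu_0|<r\}}|R_\e(\mu)|\,dy\le Ce^{-(\En(\mu_0)+3c)/\e^2}.
\]
By Proposition \ref{apriori} and $S_j\ge0$, every derivative of $R_\e(\mu)$ in $(\e,\mu)$ is bounded by a power of $1/\e$. For $|\mu-\mu_0|<r/2$ and small $\e$, apply \eqref{interp} on the ball centered at $(\e,\mu)$ with radius $\exp(-c/((|\alpha|+n)\e^2))$. The first term is $O(e^{-(\En(\mu_0)+2c)/\e^2})$, and so is the second when $L$ is large. It remains to take $W$ so small that $\En\le\En(\mu_0)+c$ on $W$.
\end{proof}

\section{Short-time expansion for the density}

\subsection{Density of the tame pairs}

Fix $x$ and write $\Phi(h)=\Phi(0,x,h)$ and $f(y)=\En(0,x,y)$. The \emph{rank} of $h$ is that of $D\Phi(h)$. We call $h$ \emph{normal} if $h\in\operatorname{Im}D\Phi(h)^*$. We adapt the rank argument of Agrachev \cite{Ag}; see also \cite{RT,BB}. That argument uses the exponential map, which has no analogue here because the equation $h=D\Phi(h)^*\lambda$ is not local in time. The next lemma replaces it.

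\begin{lemma}\label{sard}
The endpoints of the normal controls of rank less than $n$ form a Lebesgue null set.
\end{lemma}

\begin{proof}
The map $G(h,\lambda)=h-D\Phi(h)^*\lambda$ is smooth, and its derivative is Fredholm. At a zero of $G$, let $\Pi$ be the projection onto the range of this derivative. Nearby, $\{\Pi G=0\}$ is a finite-dimensional $C^\infty$ manifold that contains $\{G=0\}$. By separability, countably many such manifolds cover $\{G=0\}$. On each of them, the points where $h$ has rank less than $n$ are critical for $(h,\lambda)\mapsto\Phi(h)$. We conclude by Sard's theorem.
\end{proof}

\begin{lemma}\label{regular}
Regular controls are dense in $\HH$.
\end{lemma}

\begin{proof}
It is enough to approximate a smooth $h$ that vanishes on some interval $[0,s]$. By H\"ormander's condition, there are indices $i_1,\dots,i_n$ and arbitrarily small $(t_1,\dots,t_n)$ at which $\Psi(t)=e^{t_nV_{i_n}}\cdots e^{t_1V_{i_1}}x$ has rank $n$. This is the main step in the proof of Chow's theorem \cite[Ch.~3]{ABB}. Let $k_l$ be fixed smooth paths that go from $0$ to the basis vectors $e_{i_l}$ during successive subintervals of $(0,s)$, and are constant otherwise. Then $\Phi(h+\sum_lt_lk_l)=\Phi(0,\Psi(t),h)$. Since $\Phi(0,\cdot,h)$ is a diffeomorphism, $h+\sum_l t_lk_l$ is regular.
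\end{proof}

\begin{proposition}\label{dense}
The set $\{y:(x,y)\in\TT\}$ is dense.
\end{proposition}

\begin{proof}
Let $\operatorname{rk}(y)$ be the least rank of a minimizer for $y$. Given a non-empty open set $O$, let $l=\operatorname{rk}(y_0)$ be the maximum of $\operatorname{rk}$ on $O$. We must show that $l=n$.

The rank of a control is lower semicontinuous. So by Lemma \ref{compact} there are $\delta>0$ and an open set $O'$, with $y_0\in O'\subset O$, such that $\operatorname{rk}=l$ on
\[
\mathcal A=\{y\in O':f(y)<f(y_0)+\delta\}.
\]
Applying Lemma \ref{regular} near a minimizer for $y_0$, we see that $\mathcal A$ has non-empty interior.

Let $y\in\mathcal A$, and let $y_j$ minimize $f+j|\cdot-y|^2$ on $\R^n$. Then $y_j\to y$ and $f(y_j)\le f(y)$. For large $j$, therefore, $y_j$ belongs to $\mathcal A$ and has a minimizer $h_j$ of rank $l$. This control minimizes $\frac12\|h\|^2+j|\Phi(h)-y|^2$ on $\HH$, so it is normal. A subsequence converges to a minimizer $h$ for $y$. The rank of $h$ is at most $l$ and at least $\operatorname{rk}(y)=l$. As the ranks are equal, the projections onto $\operatorname{Im}D\Phi(h_j)^*$ converge to the projection onto $\operatorname{Im}D\Phi(h)^*$. Hence $h$ is normal.

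Thus every point of $\mathcal A$ is the endpoint of a normal control of rank $l$. Lemma \ref{sard} forces $l=n$.
\end{proof}

\subsection{Asymptotics of the density function}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The claims on openness and density of $\TT$ are in Lemma \ref{compact} and Proposition \ref{dense}. At a pair of $\GG$, Theorem \ref{laplace} holds with $\ell=1$ and $m_1=0$. By (iii) the minimizer is unique at nearby pairs, and $m$ is upper semicontinuous, so $\GG$ is open.

Suppose the $V_i(x)$ span $\R^n$. If a covector $\eta$ annihilates the range of \eqref{derivative}, then $\eta\cdot J_1J_t^{-1}V_i(\phi_t)=0$ for all $t$ and $i$. Taking $t=0$ gives $\eta=0$. So every control is regular. For $y=x$ the only minimizer is $h=0$, with $\lambda=0$, so $(x,x)\in\GG$.

(b) This is Theorem \ref{laplace} combined with \eqref{scaling}. The powers of $t$ produced by differentiation are absorbed by decreasing $c$.

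(c) Here $\En=S_1$ on $W$, by (iii). Moreover
\[
\e^ne^{\En(\mu)/\e^2}p_\e(\mu)=a_1(\e^2,\mu)+\e^ne^{\En(\mu)/\e^2}R_\e(\mu).
\]
All derivatives of the last term are $O(e^{-c/2\e^2})$. The left side is therefore a smooth function $A(\e^2,\mu)$ up to $\e=0$, and $A(0,\mu)>0$. If $V_0=0$, nothing depends on $\tau$, and Taylor's formula in $\e^2$ gives \eqref{expansion}.

(d) By compactness it suffices to work in one neighborhood $W$. The upper bound follows from $S_j\ge\En$. For the lower bound, take $j$ and $z^*$ as in (iii). Since $z^*$ minimizes $S_j(\mu,\cdot)$, we have $S_j\le\En+C\e^2$ and $a_j\ge c/2$ on $\{|z-z^*|\le\e\}$, for small $\e$. This ball has volume $c\,\e^{m_j}$. All other contributions are non-negative or negligible.

For the last claim, take $\mu=\mu_0$ and $j$ with $m_j=m$. The non-negative function $S_j(\mu_0,\cdot)-\En(\mu_0)$ vanishes at $0$ together with its Hessian, so it is $O(|z|^4)$. Integrating over $|z|\le\e^{1/2}$ gains the factor $\e^{-m/2}$.
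\end{proof}

For analytic fields the integrals can be expanded at every tame pair.

\begin{corollary}
Let $V_0=0$, let the $V_i$ be real analytic, and let $(x,y)\in\TT$. Then $t^{nH}e^{d_H^2(x,y)/2t^{2H}}p(t;x,y)$ has a non-zero asymptotic expansion in the functions $t^{\alpha H}(\log t)^l$. Here $l$ is a bounded non-negative integer, and $\alpha$ runs through finitely many increasing arithmetic progressions of rational numbers.
\end{corollary}

\begin{proof}
Extend the $V_i$ holomorphically near the trajectory of a given control, cut them off further away, and allow complex controls. Near the given control, \eqref{derivative} is complex linear, so $\Phi$ is analytic. By the analytic implicit function theorem, $S_j(\mu_0,\cdot)$ is analytic. A Laplace integral with analytic phase, and smooth amplitude supported close to a minimum, has an expansion of the stated form \cite[Ch.~7]{AGV}. Use a partition of unity in $z$ and Taylor's formula for $a_j$ in $\e^2$. The expansion is non-zero by Theorem \ref{main}(d).
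\end{proof}

\subsection{The control distance near the diagonal}

The path $\rho$ increases strictly from $0$ to $1$. In the scalar Cameron--Martin space it satisfies $\langle k,\rho\rangle=k_1$ and $\|\rho\|=1$.

\begin{proof}[Proof of Theorem \ref{distance}]
Every control can be written $h=v\rho+k$ with $v\in\R^n$ and $k_1=0$, and then $\|h\|^2=|v|^2+\|k\|^2$. For $a,b\in\R^n$ put $[a,b]_l=\sum_{i,j} a_ib_j\omega_{ij}^l(x)$, so that $[a,u]\cdot u=a\cdot\Xi_x(u)$. For small $h$, define the smooth map $\Psi$ by $\Phi(0,x,h)=\exp(\sum_i\Psi_i(h)V_i)x$. The second-order Taylor expansion of the solution gives
\[
\Psi(h)=h_1+\tfrac12\int_0^1[h_t,dh_t]+O(\|h\|^3).
\]
Also $\Psi(v\rho)=v$ exactly. With $\bar k=\int_0^1k\,d\rho$, an integration by parts then gives
\[
\Psi(v\rho+k)=v+[\bar k,v]+O(\|k\|^2+|v|^2\|k\|).
\]
The control $u\rho$ reaches $y$, so only controls with $\|h\|=O(|u|)$ matter. For these, the equation $\Psi(h)=u$ determines $v$ in terms of $k$, and
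\[
\|h\|^2=|u|^2+\|k\|^2-2\,\bar k\cdot\Xi_x(u)+O(|u|\|k\|^2+|u|^3\|k\|).
\]
A minimizer has $\|h\|\le|u|$, hence $\|k\|=O(|u|^2)$. Minimizing over such $k$, we obtain
\[
d_H^2(x,y)=|u|^2-\sigma_H^2|\Xi_x(u)|^2+O(|u|^5),
\]
where $\sigma_H$ is the norm of the functional $k\mapsto\bar k$ on scalar paths with $k_1=0$. On these paths $\bar k=\int(\frac12-\rho)\,dk$, and the latter functional vanishes at $\rho$. So $\sigma_H^2=\E(\int(\frac12-\rho)\,dB^1)^2$. For a step function $g$, the covariance of the increments gives
\[
\E\Big(\int_0^1 g\,dB^1\Big)^2=\int_0^1 g^2\,d\rho-\frac{H(2H-1)}2\iint|t-s|^{2H-2}(g_t-g_s)^2\,ds\,dt .
\]
This passes to the limit for $g=\frac12-\rho$, which is H\"older of order $\min(2H,1)>1/2$. Thus $\sigma_H^2=\frac1{12}-\kappa_H$. Subtracting the case $H=1/2$ proves the formula.

If $H\neq1/2$ then $\kappa_H\neq0$. So $d_H=d_{1/2}$ near the diagonal forces $\Xi\equiv0$, which is \eqref{structure}.

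Conversely, assume $\Xi\equiv0$ and take $h=u\rho$. Choose $\lambda$ with $\lambda\cdot V_l(y)=u_l$, and put $g_l(t)=\lambda\cdot J_1J_t^{-1}V_l(\phi_t)$. Then
\[
dg_l=\sum_{i,j}\omega_{il}^j(\phi_t)\,u_i\,g_j\,d\rho_t,\qquad g(1)=u .
\]
Since $\Xi\equiv0$, the solution is $g\equiv u$. By \eqref{derivative}, $\lambda\cdot D\Phi(h)k=u\cdot k_1=\langle h,k\rangle$. So $h$ is a critical point of the energy among controls joining $x$ to $y$. By Section \ref{coordinates} with $h_0=0$, for small $u$ the minimizer is the only such critical point near $0$. Hence $d_H(x,y)=|u|$ for every $H$, including $H=1/2$.
\end{proof}

\subsection{An open set of degenerate pairs}

\begin{proof}[Proof of Theorem \ref{counter}]
We build an equation that is invariant under the orthogonal group of $\R^{n-2}$, and whose minimizing trajectories are not planar.

\smallskip
\emph{Step 1: a finite-dimensional problem.} Let $\omega_1,\dots,\omega_6\in\R^3$ be the unit vectors $e_i$ and $(e_i+e_j)/\sqrt2$, $i<j$. Let $\Pi$ be the orthogonal projection of $\R^6$ with kernel $\{(a\cdot\omega_i)_i:a\in\R^3\}$. For $\xi_1,\dots,\xi_6\in\R^{n-2}$,
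\begin{equation}\label{frustration}
\sum_{i,j}\Pi_{ij}\,\xi_i\cdot\xi_j\ge0,
\end{equation}
with equality if and only if $\xi_i=L\omega_i$ for a linear map $L:\R^3\to\R^{n-2}$. If in addition all the $\xi_i$ are unit vectors, $L$ is an isometry. So equality is attained by unit vectors, and only by unit vectors that span three dimensions.

Let $\tilde\Pi$ be the $12\times12$ matrix with $\tilde\Pi_{2i-1,2j-1}=\Pi_{ij}$ and all other entries $0$. Put $\Sigma=(I+\kappa\tilde\Pi)^{-1}$, for a small $\kappa>0$ chosen below.

\smallskip
\emph{Step 2: realizing $\Sigma$ as a covariance.} Let $s_a=a/12$ and $t_a=\rho^{-1}(s_a)$ for $0\le a\le12$. For $1\le a\le12$, let $\psi_a\ge0$ be a non-zero smooth function supported in the open middle third of $(s_{a-1},s_a)$. Put
\[
G_{ab}=\E\Big[\int_0^1\psi_a(\rho_t)\,dB^1_t\int_0^1\psi_b(\rho_t)\,dB_t^1\Big].
\]
Then $G_{aa}>0$, and for $a\ne b$
\[
G_{ab}=H(2H-1)\iint|t-s|^{2H-2}\psi_a(\rho_s)\psi_b(\rho_t)\,ds\,dt\neq0 .
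\]
This is the only place where $H\ne1/2$ is used. For small $\kappa$, the matrix $(\Sigma_{ab}/G_{ab})$ is close to a positive diagonal matrix. It is therefore the Gram matrix of some $w_1,\dots,w_{12}\in\R^{12}$. Put $v(s)=\sum_a\psi_a(s)w_a$, with components $v_c(s)$.

For $g=(g_c)_{c\le12}$, where each $g_c$ is an $\R^{n-2}$-valued Cameron--Martin path, let
\[
\xi^g_t=\sum_c\int_0^tv_c(\rho)\,dg_c,\qquad\Delta_a=\xi^g_{t_a}-\xi^g_{t_{a-1}}.
\]
In each coordinate of $\R^{n-2}$, the functionals $g\mapsto\Delta_a$ have Gram matrix $G_{ab}\,w_a\cdot w_b=\Sigma_{ab}$. So the least value of $\|g\|^2$ for prescribed $\Delta_a$ is
\begin{equation}\label{cost}
\sum_a|\Delta_a|^2+\kappa\sum_{i,j}\Pi_{ij}\,\Delta_{2i-1}\cdot\Delta_{2j-1}.
\end{equation}
For $1\le a\le11$, let $\chi_a\ge0$ be smooth, positive at $s_a$, and supported within distance $1/36$ of $s_a$. Let $\iota_a=1$ for odd $a$ and $\iota_a=0$ for even $a$, and define the non-negative $C_b^\infty$ function
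\[
\Upsilon(s,\xi)=\sum_{a=1}^{11}\chi_a(s)\frac{(|\xi|^2-\iota_a)^2}{1+(|\xi|^2-\iota_a)^2}.
\]
Call $g$ \emph{feasible} if $\xi^g_1=0$ and $\Upsilon(\rho_t,\xi^g_t)=0$ for all $t$. The path $\xi^g$ is constant while $\rho_t\in\operatorname{supp}\chi_a$. So feasibility means that $\xi^g_{t_a}$ is a unit vector for odd $a$ and vanishes for even $a$. By \eqref{frustration} and \eqref{cost}, some feasible $g^*$ has $\|g^*\|^2=12$. Moreover, for every feasible $g$ with $\|g\|^2\le12$, the range of $\xi^g$ spans at least three dimensions.

\smallskip
\emph{Step 3: the equation.} Let $0<\eta\le1$. On $\R\times\R^{n-2}\times\R$, with coordinates $(s,\xi,\zeta)$, consider
\[
ds=d\sigma,\qquad d\xi=df_0+\eta^{-1}\sum_{c=1}^{12}v_c(s)\,df_c,\qquad d\zeta=d\varsigma-\eta^{3/2}\Upsilon(s,\xi)\,d\sigma .
\]
The control is $h=(\sigma,\varsigma,f_0,\dots,f_{12})$, with $\sigma,\varsigma$ scalar and $f_c$ valued in $\R^{n-2}$. The vector fields are $C_b^\infty$ and uniformly elliptic. Let $x_*=(0,0,0)$ and $y_*=(1,0,1)$. The control $(\rho,\rho,0,\eta g^*)$ joins them, and its squared norm is $2+12\eta^2$.

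Let $h=(\sigma,\varsigma,f_0,\eta g)$ be any minimizer for $(x_*,y_*)$. The endpoint conditions give
\[
\|\sigma\|^2=1+\|\sigma-\rho\|^2,\qquad\|\varsigma\|^2\ge\varsigma_1^2\ge1+2\eta^{3/2}\int_0^1\Upsilon(\sigma,\xi)\,d\sigma .
\]
As $\|\sigma\|$ and $\|f_0\|$ are bounded, Young's inequality for integrals bounds the $q$-variation of $\xi$ by $C(1+\|g\|)$, with $C$ independent of $\eta$. It also gives
\[
\Big|\int_0^1\Upsilon(\sigma,\xi)\,d(\sigma-\rho)\Big|\le C(1+\|g\|)\|\sigma-\rho\| .
\]
Inserting these in $\|h\|^2\le2+12\eta^2$, we find
\[
\tfrac12\|\sigma-\rho\|^2+\|f_0\|^2+\eta^2\|g\|^2+2\eta^{3/2}\int_0^1\Upsilon(\sigma,\xi)\,d\rho\le12\eta^2+C\eta^3(1+\|g\|^2).
\]
Hence, as $\eta\to0$,
\[
\limsup\|g\|^2\le12,\qquad\sigma\to\rho,\qquad f_0\to0,\qquad\int_0^1\Upsilon(\sigma,\xi)\,d\rho\to0 .
\]
Along a subsequence, $g$ converges weakly, hence in $q$-variation, to some $g^0$, and $\xi\to\xi^{g^0}$ uniformly. The limit $g^0$ is feasible and $\|g^0\|^2\le12$. By Step 2, we can therefore fix $\eta$ so small that the path $\xi$ of every minimizer for $(x_*,y_*)$ spans at least three dimensions. This property is open. By Lemma \ref{compact}, it holds for every minimizer of every pair in a neighborhood $O$ of $(x_*,y_*)$.

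\smallskip
\emph{Step 4: symmetry.} Let $(x,y)\in O$, and let $\mathcal P\subset\R^{n-2}$ be a two-dimensional subspace containing the $\xi$-components of $x$ and $y$. The orthogonal group of $\mathcal P^\perp$, acting on each $f_c$, preserves the norm and the endpoints. So it maps minimizers to minimizers, and it acts on the path $\xi$ in the same way. For any minimizer, some $\xi_t$ lies outside $\mathcal P$. The orbit of that $\xi_t$ is a sphere of dimension $n-5$, so the orbit of the minimizer has dimension at least $n-5$.

The energy is constant on the orbit, so the non-negative form $\Hess_h$ vanishes on its tangent space. Thus $m(x,y)\ge n-5$. All pairs are tame by ellipticity, and Theorem \ref{main}(d) completes the proof.
\end{proof}

\section{Appendix}

We prove Proposition \ref{apriori}. Smoothness of the density, and estimates of this type on the Malliavin matrix, are known from \cite{BH,HP,CHLT,BOZ,IN}. We give a direct proof because we need uniformity and derivatives in $(\e,\tau,x)$. Steps 1 and 2 follow the H\"older roughness argument of Hairer and Pillai \cite{HP}.

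Let $(\e,\tau,x)$ range over a bounded set, with $\e>0$. Let $X_t$ and $J_t$ be the solution driven by $\e\bB$ and its Jacobian. All constants are uniform in $(\e,\tau,x)$. Fix $\theta\in(H,2\gamma)$.

\smallskip
\emph{Step 1: roughness.} For $0<r<1$, let $\mathcal R_r$ be the following event: for every $s\in[0,1]$ and every unit vector $v\in\R^d$, there is $t\in[0,1]$ with $|t-s|\le r$ and $|v\cdot(B_t-B_s)|\ge r^\theta$. We claim that $\PP(\mathcal R_r^c)=O(r^l)$ for every $l$.

Divide $[0,1]$ into $\lceil1/r\rceil$ equal intervals, and each of them into $L$ equal pieces. Outside an event of negligible probability, all increments $\Delta B$ over the pieces have modulus at most $1$. If $\mathcal R_r$ then fails, there are an interval, and a vector $v$ in a fixed $r^\theta$-net of the sphere, for which all $L$ increments satisfy $|v\cdot\Delta B|\le3r^\theta$. These increments form a fixed non-degenerate Gaussian vector, multiplied by a factor comparable to $r^H$. A union bound gives probability at most $C_Lr^{(\theta-H)L-\theta d-1}$, and $L$ is arbitrary.

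\smallskip
\emph{Step 2: brackets.} For a unit vector $\eta\in\R^n$ and a $C_b^\infty$ field $Y$, put $Z^Y_t=\eta\cdot J_t^{-1}Y(X_t)$. Let $\Lambda=C(1+\|\bB\|_\gamma)^3\sup_t|J_t^{-1}|$, which has moments of all orders by Lemma \ref{smooth}. For all $s,t$,
\[
|Z^Y_t-Z^Y_s|\le\Lambda|t-s|^\gamma,\qquad\Big|Z_t^Y-Z_s^Y-\e\sum_iZ_s^{[V_i,Y]}(B^i_t-B^i_s)\Big|\le\Lambda|t-s|^{2\gamma}.
\]
When $(1+\|\bB\|_\gamma)|t-s|^\gamma\le1$, this is the Euler estimate \cite[Ch.~10]{FV} for the equation of $(X,J^{-1})$ restarted at $\min(s,t)$. Otherwise it is trivial. Therefore, on $\mathcal R_r$,
\begin{equation}\label{norris}
\e r^\theta\max_i\|Z^{[V_i,Y]}\|_\infty\le2\|Z^Y\|_\infty+\Lambda r^{2\gamma}.
\end{equation}
Let $\delta\le\e$ be small, and suppose $\Lambda\le1/\delta$. If $\max_i\|Z^{[V_i,Y]}\|_\infty\ge\delta^b$, then \eqref{norris} with $r=\delta^{(b+3)/(2\gamma-\theta)}$ gives $\|Z^Y\|_\infty\ge\frac14\delta^{b+1}r^\theta$, which is at least a fixed power of $\delta$.

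By H\"ormander's condition and compactness, for every $\eta$ some bracket $Y$ of bounded length has $|Z^Y_0|\ge c$. We iterate the previous implication finitely many times. This gives a constant $b_1$ and an event $\Omega_\delta\subset\{\Lambda\le1/\delta\}$, with $\PP(\Omega_\delta^c)=O(\delta^l)$ for every $l$, on which
\[
\max_i\|Z^{V_i}\|_\infty\ge\delta^{b_1}\quad\text{for all unit vectors }\eta .
\]

\smallskip
\emph{Step 3: finitely many directions.} Divide $[0,1]$ into $\lceil\delta^{-(b_1+2)/\gamma}\rceil$ equal intervals. On $\Omega_\delta$, each $Z^{V_i}$ oscillates by at most $\delta^{b_1}/2$ on each of them. Let $k_j$ run through the paths that go monotonically from $0$ to a basis vector of $\R^d$ across one of these intervals, with a fixed smooth profile. They have variation $1$. Their number and their norms in $\HH$ are bounded by a fixed power of $1/\delta$.

Let $\partial_j$ be the derivative along $B\mapsto B+sk_j$. For a unit vector $\omega$, put $\varphi=\omega\cdot X_1$ and $\Gamma=\sum_j(\partial_j\varphi)^2$. Use \eqref{derivative}, with $\eta$ proportional to $J_1^*\omega$. On $\Omega_\delta$ we have $|J_1^*\omega|\ge\delta$, and hence
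\[
\Gamma\ge(\e\,\delta\,\delta^{b_1}/2)^2\ge\delta^{b_2}
\]
for a fixed $b_2$.

\smallskip
\emph{Step 4: integration by parts.} Let $G=f(\Gamma/\delta^{b_2})$, where $f$ is smooth and bounded, $f=0$ on $[0,1/2]$ and $f=1$ on $[1,\infty)$. Put
\[
\mathcal LG=\sum_j\big(B(k_j)-\partial_j\big)\big(G\,\partial_j\varphi/\Gamma\big).
\]
Differentiating \eqref{CM} gives $\E[\partial_jF]=\E[F\,B(k_j)]$. Therefore
\[
\E[e^{i\lambda\varphi}G]=(i\lambda)^{-l}\,\E[e^{i\lambda\varphi}\mathcal L^lG].
\]
By Lemma \ref{smooth}, all iterated derivatives of $\varphi$ in the directions $k_j$ have uniformly bounded moments. Each application of $\mathcal L$ thus costs a fixed power of $1/\delta$. That is, $\E|\mathcal L^lG|\le C_l\delta^{-b_3l}$, with $b_3$ independent of $l$. So for $\lambda>0$,
\[
|\E e^{i\lambda\varphi}|\le C_l\big(\delta^l+\lambda^{-l}\delta^{-b_3l}\big).
\]
Take $\delta=\lambda^{-1/2b_3}$ if this value is small and at most $\e$, and use the bound $1$ otherwise. The characteristic function $\hat p(\e,\tau,x,\xi)=\E e^{i\xi\cdot X_1}$ then satisfies, for every $l$,
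\[
|\hat p|\le C_l\,\e^{-C_l}(1+|\xi|)^{-l}.
\]

\smallskip
\emph{Step 5: derivatives.} By Lemma \ref{smooth}, $\hat p$ is smooth in $(\e,\tau,x)$, and its derivatives of order $L$ are $O((1+|\xi|)^L)$. Apply \eqref{interp} in these variables, with radius $\frac\e2(1+|\xi|)^{-2}$ and $L$ large. This gives $|\partial^\alpha_{\e,\tau,x}\hat p|\le C\e^{-C}(1+|\xi|)^{-l}$ for all $\alpha$ and $l$, with $C=C(\alpha,l)$. Fourier inversion proves Proposition \ref{apriori}. \qed

\end{document}
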